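\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{{\bf i}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wid}{\widetilde}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\sC}{\mathsf C}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf Convergence of the uniaxial PML method in arbitrary anisotropic elastic and thermoelastic media}
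\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the uniaxial (Cartesian) perfectly matched layer (PML) method with Dirichlet truncation for
time-harmonic obstacle scattering in a three-dimensional elastic or thermoelastic medium of arbitrary
anisotropy. Backward waves are commonly regarded as an obstruction to this method. We prove that they do not
prevent convergence if the absorption levels off at the same value in the three directions. Every medium has a
critical angle $\theta_*\in(0,\pi/2]$, given by two algebraic conditions. If the stretching angle is less than
$\theta_*$, then at every frequency the truncated problem is uniformly stable for thick layers and converges
exponentially. Otherwise, for continuous profiles, it is ill-posed for every thickness and every frequency.
For purely elastic waves the estimates are explicit in the frequency. The proof rests on a holomorphic
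functional calculus for the stretched derivatives and uses neither a fundamental solution nor any geometric
property of the slowness surface.
\end{abstract}

\section{Introduction}

We consider the scattering of time-harmonic waves by an obstacle in a homogeneous, anisotropic thermoelastic
solid. Anisotropy is the rule in sedimentary rocks, crystals and composites, and so in many of the applications
for which elastic wave fields are computed. The classical theory of the model can be found in
\cite{Kupradze} for isotropic solids and in \cite{JN} for anisotropic ones.

To compute such a field one has to make the domain bounded. The perfectly matched layer (PML) of B\'erenger
\cite{Berenger} does this by giving the coordinates complex values outside a box \cite{CW}, so that outgoing
waves decay, and then cutting the domain off. Its uniaxial form stretches each Cartesian coordinate separately
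and is the natural choice on rectangular meshes.

The convergence theory of uniaxial layers concerns isotropic backgrounds. For the Helmholtz equation it was
developed in \cite{KP,BP}, following work on radial layers such as \cite{LS}. Exponential accuracy at high
frequency was proved in \cite{GLS} for radial layers and recently by Averseng, Galkowski and Spence \cite{AGS}
for Cartesian ones. For isotropic elasticity, spherical layers are analysed in \cite{BPT}. Chen, Xiang and Zhang
\cite{CXZ} treated the Cartesian layer by adding a large real part to the stretching and by imposing a mixed
outer boundary condition that permits a reflection argument. Our starting point is the paper of Yin, Wei and
Zhang \cite{YWZ} on isotropic thermoelasticity with Dirichlet truncation. Their result holds outside a discrete
set of frequencies and under several inequalities on the material and PML parameters, one of which bounds the
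absorption from above.

For anisotropic media the best known result is negative. B\'ecache, Fauqueux and Joly \cite{BFJ} showed that a
layer normal to the $x_j$-axis amplifies \emph{backward waves}, for which the $j$-th components of the wave
vector and of the group velocity have opposite signs. Such waves make the time-dependent PML unstable. Failures
have also been reported in frequency-domain computations \cite{Zhou}. Alternatives have therefore been
developed, such as half-space matching \cite{BBFT} and, for scalar equations, radial layers \cite{Halla,HKW}.
We know of no convergence theorem for the uniaxial PML in general anisotropic elasticity.

Our aim is to decide when the time-harmonic method converges. We keep the stretching of \cite{CXZ,YWZ},
\[
 \wid x_j=x_j+z\int_0^{x_j}\alpha_j(t)\,dt,\qquad z=\zeta+\ii,\quad \zeta\ge0,
\]
in which all three profiles $\alpha_j$ level off at one value $\alpha_0$. Put $\theta=\arg(1+z\alpha_0)$, and let
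$d$ be the stretched thickness of the part of the layer where $\alpha_j=\alpha_0$. We show that every medium has
a critical angle $\theta_*\in(0,\pi/2]$, independent of the frequency and of the thermal coupling, with the
following properties.
\begin{itemize}
\item If $\theta<\theta_*$, then at every frequency the truncated problem is stable uniformly in large $d$. The
error is $O(e^{-2\kappa d})$ for every $\kappa$ below an explicit rate $\kappa_*>0$ (Theorem \ref{thm:main}).
Backward waves and conical points of the slowness surface are allowed.
\item If $\theta\ge\theta_*$ and the profiles are continuous, the truncated problem is ill-posed for every
thickness and every frequency (Theorem \ref{thm:ill}).
\item For purely elastic waves and $\theta<\theta_*$, a layer of fixed, sufficiently large thickness is
exponentially accurate in the frequency, provided the solution operator of the scattering problem grows at most
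exponentially (Theorem \ref{thm:hf}).
\end{itemize}
The condition $\theta<\theta_*$ can always be met by taking $\zeta$ large or $\alpha_0$ small. Isotropic media
have $\theta_*=\pi/2$, so in the setting of \cite{YWZ} no restriction on the parameters or the frequency remains.

These results are consistent with \cite{BFJ}. A backward wave does grow in a face of the layer. It then enters a
region where the other coordinates are stretched too, and there it decays, because the scalar product of wave
vector and group velocity is positive. The growth costs only a factor that is exponential in the size of the
physical box. With unequal plateau angles this mechanism can break down (Remark \ref{rem:unequal}).

The proof treats the three stretched derivatives as commuting operators. After a rotation their spectra are
real, although the operators are far from normal. We combine this fact with the functional calculus on Lipschitz
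curves that goes back to Coifman, McIntosh and Meyer \cite{CMM,AKM}. This inverts the PML operator in the whole
space and near the faces, edges and corners of the box, without reflections and without coercivity of the PML
form. We also use three classical devices: exponential weights \cite{CT}, analyticity in the scaling parameter
\cite[Chapter 4]{DZ}, and the Fourier approach to Rellich's theorem \cite{Hormander}.

Section 2 describes the scattering problem. Section 3 introduces the PML and the critical angle. Section 4
establishes stability without the obstacle, as well as ill-posedness beyond the critical angle. Section 5
restores the obstacle and proves convergence.

\section{Anisotropic thermoelastic scattering problem}

Let $\Om\subset\R^3$ be a bounded Lipschitz open set with connected exterior. Assume
$\ov\Om\subset B_1=\prod_j(-l_j,l_j)$ and put $\Om_1=B_1\setminus\ov\Om$. The medium is described by constants
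$\rho,c>0$, a real symmetric positive definite conductivity matrix $K$, a real symmetric coupling matrix $\beta$,
and a real stiffness tensor $\sC$ with the usual symmetries. We set
\[
 A(\xi)_{ik}=\sum_{j,l}\sC_{ijkl}\xi_j\xi_l,\qquad k(\xi)=\sum_{j,l}K_{jl}\xi_j\xi_l,\qquad \xi\in\C^3 .
\]
The only assumption on $\sC$ is strong ellipticity: $A(\xi)\ge a_0|\xi|^2I$ for real $\xi$, with $a_0>0$.

At frequency $\om>0$, the displacement $u$ and the temperature $p$ satisfy
\begin{equation}\label{model}
\begin{aligned}
 -\na\cdot(\sC\na u)-\rho\om^2u+\beta\na p&=f_u&&\text{in }\R^3\setminus\ov\Om,\\
 -\na\cdot(K\na p)-\ii\om c\,p-\ii\om\,\beta:\na u&=f_p&&\text{in }\R^3\setminus\ov\Om,\\
 U=(u,p)&=0&&\text{on }\pa\Om .
\end{aligned}
\end{equation}
Nonzero boundary data, such as those of an incident wave, reduce to this case by a lifting supported in $B_1$.
The system of \cite{YWZ} is obtained, after multiplying its heat equation by a constant, when $\sC$ is the Lam\'e
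tensor and $K,\beta$ are scalar. The equations read $P(-\ii\na,\om)U=f$, where the symbol and its principal part are
\[
 P(\xi,\om)=\begin{bmatrix}A(\xi)-\rho\om^2I&\ii\beta\xi\\ \om(\beta\xi)^\top&k(\xi)-\ii\om c\end{bmatrix},
 \qquad P_0(\xi)=\begin{bmatrix}A(\xi)&0\\0&k(\xi)\end{bmatrix}.
\]
Deleting the last row and column gives the \emph{purely elastic} problem. All statements and proofs below apply
to it, with $P_0=A$.

Function spaces are vector-valued, and $H^{-1}(O)$ is the dual of $H^1_0(O)$. For a closed set $E$, the space
$H^{-1}_E$ consists of the elements of $H^{-1}(\R^3)$ supported in $E$. Since $\Om$ is Lipschitz,
$H^{-1}_{\ov\Om}$ is the dual of $H^1(\Om)$ \cite[Chapter 3]{McLean}.

\begin{lemma}\label{lem:energy}
Let $0\le\phi<\pi/2$, $\om\in\C$ and $T=e^{\ii\phi}\diag(\ii\ov\om I,1)$. For $\xi\in\R^3$ and $U=(u,p)\in\C^4$,
\begin{equation}\label{energy}
\begin{split}
 \Rp\big(TP(e^{-\ii\phi}\xi,\om)U\cdot\ov U\big)
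 ={}&\Ip(\om e^{\ii\phi})\big(A(\xi)u\cdot\ov u+\rho|\om|^2|u|^2+c|p|^2\big)\\
 &+\cos\phi\;k(\xi)|p|^2 .
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Put $w=\om e^{\ii\phi}$. The diagonal blocks contribute
\[
 \ii\ov wA(\xi)u\cdot\ov u-\ii w\rho|\om|^2|u|^2+e^{-\ii\phi}k(\xi)|p|^2-\ii wc|p|^2 .
\]
The other two blocks contribute $\om(\beta\xi\cdot u)\ov p$ minus its complex conjugate, which is purely imaginary.
\end{proof}

In particular $P(-\ii\na,\om+\ii\ve):H^1(\R^3)\to H^{-1}(\R^3)$ is invertible for $\ve>0$. We impose the radiation
condition by limiting absorption. For compactly supported $f\in H^{-1}(\R^3)$ set
\begin{equation}\label{lap}
 Gf=\lim_{\ve\downarrow0}P(-\ii\na,\om+\ii\ve)^{-1}f .
\end{equation}
A solution $U\in H^1_{\rm loc}$ of \eqref{model}, extended by zero to $\Om$, is called \emph{outgoing} if
$U=GP(-\ii\na,\om)U$. In an isotropic medium $G$ is the convolution with Kupradze's fundamental matrix, so this
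is the usual notion.

\begin{theorem}\label{thm:scat}
For every $\om>0$ and every compactly supported $f\in H^{-1}(\R^3)$, the limit \eqref{lap} exists in
$H^1_{\rm loc}$, and \eqref{model} has exactly one outgoing solution $U$. The map $f\mapsto U$ is bounded from
$H^{-1}_{\ov B_1}$ to $H^1(\Om_1)$.
\end{theorem}
We denote the norm of this map by $N$. Since we make no assumption on the slowness surface, we include a proof
of the theorem. It is given in Section 5, and Sections 3 and 4 do not depend on it.

\section{The PML method and its critical angle}

Let $\alpha_0>0$, and let $\alpha_j$ be even measurable functions with
\[
 0\le\alpha_j\le\alpha_0,\qquad \alpha_j(t)=0\ \text{ for }|t|<l_j,\qquad
 \alpha_j(t)=\alpha_0\ \text{ for }|t|\ge\bar l_j .
\]
Put $s_j=1+z\alpha_j$, $J=s_1s_2s_3$ and $\wid\na=(s_j^{-1}\pa_j)_{j=1}^3$. Let $B_2=\prod_j(-L_j,L_j)$ with
$L_j>\bar l_j$, and let $\Om_2=B_2\setminus\ov\Om$. The truncated PML problem is to find
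$\wid U\in H^1_0(\Om_2)$ such that
\begin{equation}\label{pml}
 P(-\ii\wid\na,\om)\wid U=f\quad\text{in }\Om_2 ,
\end{equation}
in the weak sense with respect to the measure $J\,dx$. Our estimates depend on the layer only through
\begin{equation}\label{param}
\begin{gathered}
 \theta=\arg(1+z\alpha_0)\in(0,\pi/2),\qquad d=|1+z\alpha_0|\min_j(L_j-\bar l_j),\\
 h=\max_j\sup_{x_j\in\R}\big|\Ip(e^{-\ii\theta}\wid x_j)\big| .
\end{gathered}
\end{equation}
Since $\Ip(e^{-\ii\theta}s_j)=(\alpha_j-\alpha_0)/|1+z\alpha_0|$, we have $h\le\max_j\bar l_j$.

We reparametrize each curve $x_j\mapsto\wid x_j$ by arc length. This real change of variables is the identity on
$B_1$ and does not affect the solution there. From now on, therefore,
\[
 s_j=e^{\ii\phi_j},\qquad 0\le\phi_j\le\theta,\qquad
 \phi_j=0\ \text{ for }|x_j|<l_j,\qquad \phi_j=\theta\ \text{ for }|x_j|\ge\bar l_j .
\]
No other property of $\phi_j$ is needed for the positive results. The numbers $\bar l_j,L_j$ and all Sobolev
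norms refer to the new variables, so that $d=\min_j(L_j-\bar l_j)$. Define
\[
 Y_j=e^{-\ii\theta}\wid x_j,\qquad D_j=-\ii\frac{d}{dY_j}=-\ii e^{\ii(\theta-\phi_j)}\pa_j,\qquad
 \cP(\xi)=P(e^{-\ii\theta}\xi,\om).
\]
The PML operator is then $\cP(D)$. The $D_j$ commute, $D_j=-\ii\pa_j$ for $|x_j|\ge\bar l_j$, and
$|\Ip Y_j|\le h$. Write $D_0=I$. A function $g\in L^2$ defines elements of $H^{-1}$ by
\[
 \langle g,V\rangle=\int g\cdot V\,J\,dx,\qquad \langle D_jg,V\rangle=-\int g\cdot D_jV\,J\,dx\quad(j=1,2,3).
\]
As $|s_j|=1$, every $f\in H^{-1}$ has the form $\sum_{a=0}^3D_ag_a$ with $\|(g_a)\|_{L^2}=\|f\|_{H^{-1}}$.

The symbol of $D_j$ takes values in the double sector
\[
 \Sigma_\theta=\{re^{\ii\psi}:r\in\R,\ 0\le\psi\le\theta\}.
\]
We call $\theta\in[0,\pi/2)$ \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(E1)] $\det P_0(\xi)\ne0$ for all $\xi\in\Sigma_\theta^3\setminus\{0\}$.
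\item[(E2)] For each $j$ and each $\xi\in\Sigma_\theta^3\setminus\{0\}$ with $\xi_j=0$, the system of ordinary
differential equations $P_0(\xi-\ii e_j\pa_t)w=0$ has no nonzero solution $w\in H^1_0(0,\infty)$.
\end{itemize}
These are the ellipticity and Lopatinskii conditions for the layer. Since $P_0$ is even, (E2) also covers the
half-line $t<0$. The \emph{critical angle} $\theta_*$ is the supremum of the admissible angles.

Our first lemma shows that the edges of the box require no further condition. Select $m\in\{1,2,3\}$ of the
coordinates and replace the derivatives in them by parameters $\xi\in\C^m$. Let the remaining coordinates $t$
range over a product $Q$ of $3-m$ half-lines; for $m=3$ we put $H^1_0(Q)=\C^4$. Write
\[
 \|w\|_\xi^2=\|\na_tw\|_{L^2(Q)}^2+(1+|\xi|^2)\|w\|_{L^2(Q)}^2,
\]
and let $\|\cdot\|_{\xi,*}$ be the dual norm.

\begin{lemma}\label{lem:pencil}
Let $\theta$ be admissible. There is $\nu>0$, with $\theta+2\nu<\pi/2$, such that the sector
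$S=\{re^{\ii\psi}:r\in\R\setminus\{0\},\ -\nu<\psi<\theta+\nu\}$ has the following property. For all $m$, all
$Q$ and all $\xi\in\ov S{}^m\setminus\{0\}$, the operator
\[
 P_0(-\ii\na_t,\xi):H^1_0(Q)\to H^{-1}(Q)
\]
is invertible. Its inverse is bounded from $\|\cdot\|_{\xi,*}$ to $\|\cdot\|_\xi$, uniformly for $|\xi|\ge1$.
\end{lemma}
\begin{proof}
The dilation $w(t)\mapsto w(rt)$, $r>0$, conjugates the operator at $\xi$ to a multiple of the operator at
$r\xi$. Invertibility is an open condition, and $\Sigma_\theta^m\cap\{|\xi|=1\}$ is compact. It therefore
suffices to prove invertibility on $\Sigma_\theta^m\setminus\{0\}$; the existence of $\nu$ and the uniform bound
then follow. We argue by descending induction on $m$. The case $m=3$ is (E1).

Let $m\le2$ and fix $\xi\in\Sigma_\theta^m\setminus\{0\}$. If one half-line of $Q$ is replaced by a full line,
the operator is invertible. Indeed, take the Fourier transform in that variable and apply the case $m+1$ at
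$(\tau,\xi)$, $\tau\in\R$.

Choose a partition of unity on $\ov Q$, with gradients $O(1/r)$, in which one function has bounded support and
each of the others is supported at distance at least $r$ from some face of $Q$. G\aa rding's inequality applies
to the first piece, because $P_0(-\ii\na_t,0)$ is strongly elliptic. The inverses just found apply to the other
pieces. For large $r$ the commutators are absorbed, and we obtain
\[
 \|w\|_{H^1(Q)}\le C\big(\|P_0(-\ii\na_t,\xi)w\|_{H^{-1}(Q)}+\|w\|_{L^2(Q')}\big)
\]
with $Q'\subset Q$ bounded. Thus the operator is semi-Fredholm. Rotating the components of $\xi$ joins it to a
real point within $\Sigma_\theta^m\setminus\{0\}$, and at a real point the operator is coercive. Hence it is
Fredholm of index zero.

If $m=2$, the operator is injective by (E2), and so invertible. If $m=1$, it is a holomorphic Fredholm family on
a connected open neighbourhood of each half of $\Sigma_\theta\setminus\{0\}$, and it is invertible for real
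$\xi$. By the analytic Fredholm theorem, the points where it is not invertible are isolated. By dilation, they
form a union of rays. So there are none.
\end{proof}

\begin{lemma}\label{lem:angle}
The admissible angles form the interval $[0,\theta_*)$, and
\[
 \theta_*\ge\min\{a_0/\|\sC\|,\ k_{\min}/k_{\max}\}>0 .
\]
Here $\|\sC\|$ is the operator norm of $\sC$ on $3\times3$ matrices, and $k_{\min},k_{\max}$ are the extreme
eigenvalues of $K$. If $\sC$ is the Lam\'e tensor and $K$ is scalar, then $\theta_*=\pi/2$.
\end{lemma}
\begin{proof}
Admissibility passes to smaller angles by definition, and to slightly larger ones by Lemma \ref{lem:pencil}.
Let $\xi_j=r_je^{\ii\psi_j}\in\Sigma_\theta$. Since $|e^{\ii(\psi_j-\theta/2)}-1|\le\theta/2$,
\[
 \Rp\big(e^{-\ii\theta}A(\xi)a\cdot\ov a\big)\ge(a_0-\theta\|\sC\|)|\xi|^2|a|^2,\qquad
 \Rp\big(e^{-\ii\theta}k(\xi)\big)\ge(k_{\min}-\theta k_{\max})|\xi|^2 .
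\]
When both constants are positive this gives (E1), and Plancherel's theorem in $t$ gives (E2).

Now let the medium be isotropic, with Lam\'e constants satisfying $\mu>0$ and $\lambda+2\mu>0$, and let
$\theta<\pi/2$. The numbers $\xi_j^2$ lie in a sector of opening $2\theta<\pi$, so
$\xi\cdot\xi\notin(-\infty,0]$ for $\xi\in\Sigma_\theta^3\setminus\{0\}$. As $\det P_0(\xi)$ is a positive multiple of
$(\xi\cdot\xi)^4$, (E1) holds.

For (E2), let $\xi_j=0$ and $q=\sqrt{\xi\cdot\xi}$ with $\Rp q>0$. The temperature is a multiple of $e^{-qt}$ that
vanishes at $t=0$, so it is zero. Write $\na=e_j\pa_t+\ii\xi$. The displacement satisfies
$\mu(\pa_t^2-q^2)u+(\lambda+\mu)\na(\na\cdot u)=0$. Taking the divergence gives $\na\cdot u=ae^{-qt}$ for some
$a\in\C$. Together with $u(0)=0$, this yields
\[
 u=\frac{(\lambda+\mu)a}{2\mu q}\,te^{-qt}(\ii\xi-qe_j),\qquad\text{so}\qquad
 \na\cdot u=-\frac{\lambda+\mu}{2\mu}\,ae^{-qt}.
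\]
Therefore $(\lambda+3\mu)a=0$, and $u=0$.
\end{proof}

\begin{remark}
The critical angle can be arbitrarily small. Solving $k(\xi_1,1,0)=0$ shows that
$\theta_*\le\arccos\big(|K_{12}|/\sqrt{K_{11}K_{22}}\big)$.
\end{remark}

\section{The PML equation in model domains and in the box}

In this section the obstacle is absent until Theorem \ref{thm:ill}. Up to that point we fix
$\theta\in(0,\theta_*)$ and allow any complex $\om$ with $\Ip(\om e^{\ii\theta})>0$. Define the decay rate
\begin{equation}\label{kappa}
 \kappa_*=\sup\{\kappa\ge0:\ \det\cP(\xi+\ii\eta e_j)\ne0\ \text{ for all }\xi\in\R^3,\ |\eta|\le\kappa,\ j=1,2,3\},
\end{equation}
where $\eta$ is real. Constants $C$ depend only on the medium, $\om$, $\theta$ and a chosen $\kappa<\kappa_*$.
They do not depend on $\phi_j$, $l_j$, $\bar l_j$ or $L_j$.

We begin with the operator $D_j$ in $L^2(\R)$. For $\Ip\xi>0$,
\[
 (\xi-D_j)^{-1}g(x)=-\ii\int_{-\infty}^xe^{\ii\xi(Y_j(x)-Y_j(y))}g(y)\,Y_j'(y)\,dy .
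\]
For $\Ip\xi<0$ the integral is over $(x,\infty)$ and has the opposite sign. We know that
$-\theta\le\arg Y_j'\le0$, $|Y_j'|=1$ and $|\Ip Y_j|\le h$. Young's inequality therefore gives two bounds:
\begin{equation}\label{res}
 \|(\xi-D_j)^{-1}\|\le\frac1{\dist(\xi,\Sigma_\theta)},\qquad
 \|(\xi-D_j)^{-1}\|\le\frac{e^{2h|\Rp\xi|}}{|\Ip\xi|\cos\theta}.
\end{equation}
The second bound shows that the spectrum of $D_j$ is real.

We need one deep result. Let $S'$ be defined like $S$, with $\nu/2$ in place of $\nu$. By
\cite[Theorem 3.1(iii)]{AKM}, applied to $e^{-\ii\theta/2}D_j$, every bounded holomorphic function $F$ on $S'$
satisfies
\begin{equation}\label{akm}
 \|F(D_j)\|\le C\sup_{S'}\|F\|,
\end{equation}
where $C$ depends only on $\theta$ and $\nu$.

The bound \eqref{akm} remains true on $L^2(\R;\mathcal H)$ when the values of $F$ are operators on a Hilbert
space $\mathcal H$; compare \cite{KW}. To see this, let $\varrho$ be the multiple of
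$\xi^2(1+e^{-\ii\theta}\xi^2)^{-2}$ for which $\int_0^\infty\varrho(t\xi)^3\,dt/t=1$ on $S'$. Then
\[
 F(D_j)=\int_0^\infty\varrho(tD_j)\,\big(\varrho(t\,\cdot)F\big)(D_j)\,\varrho(tD_j)\,\frac{dt}t .
\]
The middle factor is a Cauchy integral, of norm at most $C\sup\|F\|$ by \eqref{res}. The scalar calculus implies
$\int_0^\infty\|\varrho(tD_j)g\|^2dt/t\le C\|g\|^2$, and the same for the adjoint \cite{McIntosh}. These two
estimates extend to $\mathcal H$-valued $g$ by expansion in an orthonormal basis. The Cauchy--Schwarz inequality
now gives the claim.

The symbol $\cP$ need not be invertible on $S^3$, so the sector itself is too large for our purposes. We cut it
down near the origin. For $M\ge1$ and $0<\delta<\min\{1,M\sin\nu\}$, let
\[
 \cD=\{|\Ip\xi|<\delta\}\cup\{\xi\in S:|\xi|>M\}.
\]
Let $F$ be holomorphic near $\ov\cD{}^m$, with values in the bounded operators between two Hilbert spaces, and
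suppose that $F(\xi)=O\big(\prod_j(1+|\xi_j|)^{-1}\big)$. For $m$ of the operators $D_j$ define
\[
 F(D)=\frac1{(2\pi\ii)^m}\int_{(\pa\cD)^m}F(\xi)\otimes\prod_j(\xi_j-D_j)^{-1}\,d\xi .
\]
The integral converges absolutely by \eqref{res}. As for any Dunford calculus (see \cite{Haase}), the resolvent
identity and Cauchy's theorem show that $F\mapsto F(D)$ is multiplicative and has the usual meaning on rational
functions.

\begin{lemma}\label{lem:calc}
If such an $F$ takes values in the operators on one Hilbert space, then
$\|F(D)\|\le Ce^{2mMh}\sup_{\cD^m}\|F\|$. Here $C$ depends only on $\theta,\nu,M,\delta$.
\end{lemma}
\begin{proof}
It suffices to treat $m=1$, since we can then substitute one operator at a time, enlarging the Hilbert space at
each step. Assume $\sup\|F\|=1$. Split $\pa\cD$ into the four rays $\Gamma_1=\pa S\cap\{|\tau|\ge M\}$ and the
remainder $\Gamma_0$. On $\Gamma_0$ we have $|\tau|\le M$ and $|\Ip\tau|\ge\delta$. By the second bound in
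\eqref{res}, the contribution of $\Gamma_0$ to $F(D)$ has norm at most $Ce^{2Mh}$.

Put $F_i(\xi)=(2\pi\ii)^{-1}\int_{\Gamma_i}F(\tau)(\tau-\xi)^{-1}d\tau$. For $\xi\in S'$ and $\tau\in\Gamma_1$ we have
$|\tau-\xi|\ge|\tau|\sin(\nu/2)$. So the integral defining $F_1$ converges in $H^\infty(S')$, and the contribution of
$\Gamma_1$ to $F(D)$ equals $F_1(D)$ in the sense of \eqref{akm}.

It remains to bound $F_1$ on $S'$. If $|\xi|\ge2M$, then $F_1(\xi)=F(\xi)-F_0(\xi)$ by Cauchy's formula, and both
terms are bounded by $C$. If $|\xi|\le2M$, then
\[
 \|F_1(\xi)-F_1(2M)\|\le\frac1{2\pi}\int_{\Gamma_1}\frac{|\xi-2M|}{|\tau-\xi|\,|\tau-2M|}\,|d\tau|\le C .
\]
Hence $\|F_1(D)\|\le C$ by \eqref{akm}.
\end{proof}

We now introduce $27$ model problems, for the centre, the faces, the edges and the corners of $B_2$. For
$\sigma\in\{-,0,+\}^3$ let $O_\sigma=I_1\times I_2\times I_3$, where
\[
 I_j=\R\ \text{ if }\sigma_j=0,\qquad I_j=(-\infty,L_j)\ \text{ if }\sigma_j=+,\qquad
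 I_j=(-L_j,\infty)\ \text{ if }\sigma_j=- .
\]
If $\sigma_j=0$ we keep $Y_j$. Otherwise we continue $Y_j$ affinely from the plateau at the endpoint of $I_j$, so
that $D_j=-\ii\pa_j$ on all of $I_j$. Up to the order of the variables, $O_\sigma=\R^m\times Q$ with $0\le m\le3$.

\begin{lemma}[Model problems]\label{lem:model}
The operator $\cP(D):H^1_0(O_\sigma)\to H^{-1}(O_\sigma)$ has an inverse $R_\sigma$ with
$\|R_\sigma\|\le Ce^{Ch}$. There is $\kappa_0>0$, depending only on the medium, $\om$ and $\theta$, such that for
$\kappa=\kappa_0$, $a<b$ and $\supp f\subset\{x_j\le a\}$,
\begin{equation}\label{offdiag}
 \|R_\sigma f\|_{H^1(O_\sigma\cap\{x_j>b\})}\le Ce^{Ch}e^{-\kappa\Rp(Y_j(b)-Y_j(a))}\|f\|_{H^{-1}(O_\sigma)} .
\end{equation}
The same bound holds with the two half-spaces interchanged. Moreover $\kappa_*\ge\kappa_0$, and for
$\sigma=(0,0,0)$ the bounds hold with any $\kappa\in(0,\kappa_*)$.
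\end{lemma}
\begin{proof}
Fix $j$ and put $\cP_\eta(\xi)=\cP(\xi+\ii\eta e_j)$, so that $\cP_\eta(D)=e^{\eta Y_j}\cP(D)e^{-\eta Y_j}$. For
$\xi\in\C^m$ write $\Pi_\eta(\xi)=\cP_\eta(-\ii\na_t,\xi):H^1_0(Q)\to H^{-1}(Q)$.

\emph{Step 1: real parameters.} By Lemma \ref{lem:energy} with $\phi=\theta$ and Plancherel's theorem,
$T\Pi_0(\xi)$ is coercive in the norm $\|\cdot\|_\xi$, uniformly in $\xi\in\R^m$. As a map from $\|\cdot\|_\xi$ to
$\|\cdot\|_{\xi,*}$, the difference $\Pi_\eta-\Pi_0$ is $O(|\eta|)$ for $|\eta|\le1$. So, for some $\kappa_0>0$,
\begin{equation}\label{realinv}
 \Pi_\eta(\xi)\ \text{ is invertible for all }\xi\in\R^m\text{ and }\eta\in[-\kappa,\kappa]
\end{equation}
with $\kappa=\kappa_0$. For $m=3$ this shows that $\kappa_*\ge\kappa_0$, and then \eqref{realinv} holds for every
$\kappa<\kappa_*$ by definition. For $m=0$ it already gives the conclusion of Step 3, so let $m\ge1$ in the next
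two steps.

\emph{Step 2: complex parameters.} We choose $M$ and $\delta$ so that
\begin{equation}\label{symbolbound}
 \|\Pi_\eta(\xi)^{-1}g\|_\xi\le C\|g\|_{\xi,*}\qquad\text{for }\xi\in\ov\cD{}^m,\ \eta\in[-\kappa,\kappa].
\end{equation}
Suppose first that some component of $\xi$ has modulus at least $M$. Since $\delta<1$, we can write
$\xi=\xi^0+O(1)$ with $\xi^0\in\ov S{}^m$. Then $\Pi_\eta(\xi)-e^{-2\ii\theta}P_0(-\ii\na_t,\xi^0)$ has norm $O(1/M)$,
and Lemma \ref{lem:pencil} gives \eqref{symbolbound} once $M$ is large. Fix such an $M$. In the remaining case
every component has modulus less than $M$ and imaginary part at most $\delta$ in absolute value. Then
\eqref{symbolbound} follows from \eqref{realinv} and compactness once $\delta$ is small.

\emph{Step 3: inversion of $\cP_\eta(D)$.} Put $\cG(D)U=(D_aU)_{a=0}^3$ and $\cG^\sharp(D)g=\sum_aD_ag_a$. Let
$\cG(\xi)$ and $\cG^\sharp(\xi)$ be obtained by replacing $D_i$ with $\xi_i$ whenever $\sigma_i=0$. By
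\eqref{symbolbound},
\[
 F(\xi)=\cG(\xi)\,\Pi_\eta(\xi)^{-1}\,\cG^\sharp(\xi)
\]
is a bounded holomorphic family of operators on $L^2(Q)^{16}$. Let
$r_\ve(\xi)=\prod_i(1+\ve^2e^{-\ii\theta}\xi_i^2)^{-2}$. For small $\ve$ these functions are uniformly bounded on
$\cD^m$. The operator $r_\ve(D)$ commutes with every $D_a$, acts on $H^{-1}$ by duality, and tends strongly to
$I$ in $L^2$ by the first bound in \eqref{res}. Lemma \ref{lem:calc} gives
\[
 \|(r_\ve^2F)(D)\|\le Ce^{Ch}\quad\text{uniformly in }\ve .
\]

Suppose that $U\in H^1_0(O_\sigma)$ and $\cP_\eta(D)U=\cG^\sharp(D)g$. Applying $r_\ve(D)$, we get
$(r_\ve\Pi_\eta)(D)U=(r_\ve\cG^\sharp)(D)g$ in $L^2(\R^m;H^{-1}(Q))$. Applying $(r_\ve\cG\Pi_\eta^{-1})(D)$ to this
identity, we get
\[
 r_\ve(D)^2\,\cG(D)U=(r_\ve^2F)(D)g .
\]
Letting $\ve\to0$ yields $\|U\|_{H^1}\le Ce^{Ch}\|g\|_{L^2}$.

Conversely, given $g$, put $U_\ve=(r_\ve^2\Pi_\eta^{-1}\cG^\sharp)(D)g$. Then $\cG(D)U_\ve=(r_\ve^2F)(D)g$, so
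$U_\ve$ is bounded in $H^1_0(O_\sigma)$. Also $\cP_\eta(D)U_\ve=\cG^\sharp(D)r_\ve(D)^2g$. A weak limit of $U_\ve$
therefore solves $\cP_\eta(D)U=\cG^\sharp(D)g$. We have shown that $\|\cP_\eta(D)^{-1}\|\le Ce^{Ch}$ for
$\eta\in[-\kappa,\kappa]$.

\emph{Step 4: decay.} For imaginary $\eta$, the functions $e^{\pm\eta Y_j}$ are bounded and Lipschitz, because
$\Ip Y_j$ is bounded. Conjugating by them shows that $\cP_\eta(D)$ is invertible throughout the strip
$|\Rp\eta|\le\kappa$. For compactly supported $f$, the identity
\[
 e^{\eta Y_j}R_\sigma f=\cP_\eta(D)^{-1}(e^{\eta Y_j}f)
\]
holds for imaginary $\eta$. Both sides are holomorphic in $\eta$ on bounded subsets of $O_\sigma$, so it holds in
the whole strip. Take $\eta=\pm\kappa$ and recall that $\Rp Y_j$ is increasing. This gives \eqref{offdiag} and its
mirror image for compactly supported $f$. The general case follows by cutting off $f$.
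\end{proof}

We write $R=R_{(0,0,0)}$ for the inverse of the PML operator in the whole space.

\begin{theorem}\label{thm:box}
Let $0<\kappa<\kappa_*$. If $d\ge C(1+h)$, then $\cP(D):H^1_0(B_2)\to H^{-1}(B_2)$ has an inverse $R_B$, and
\begin{equation}\label{boxest}
 \|R_B\|\le Ce^{Ch},\qquad
 \|(R_B-R)f\|_{H^1(B_1)}\le Ce^{Ch-2\kappa d}\|f\|_{H^{-1}}\quad\text{for }f\in H^{-1}_{\ov B_1}.
\end{equation}
\end{theorem}
\begin{proof}
In the variable $x_j$, choose a partition of unity $\chi_-+\chi_0+\chi_+=1$ whose members vary only where
$(|x_j|-\bar l_j)/d\in[\frac25,\frac35]$. Choose $\wid\chi_+$ equal to $0$ for $x_j\le\bar l_j+d/10$ and to $1$ for
$x_j\ge\bar l_j+d/5$, and let $\wid\chi_-$ be its reflection. Choose $\wid\chi_0$ equal to $1$ for
$|x_j|\le\bar l_j+4d/5$ and to $0$ for $|x_j|\ge\bar l_j+9d/10$. Let $\chi_\sigma$ and $\wid\chi_\sigma$ be the
corresponding products over $j$. On $\supp\wid\chi_\sigma$ the problem in $B_2$ coincides with the model problem
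in $O_\sigma$. Hence
\begin{align*}
 \cP(D)\sum_\sigma\wid\chi_\sigma R_\sigma\chi_\sigma&=I+\sum_\sigma[\cP(D),\wid\chi_\sigma]R_\sigma\chi_\sigma,\\
 \sum_\sigma\chi_\sigma R_\sigma\wid\chi_\sigma\,\cP(D)&=I-\sum_\sigma\chi_\sigma R_\sigma[\cP(D),\wid\chi_\sigma].
\end{align*}
By Leibniz' rule each commutator is a sum of terms supported in slabs. Each slab is separated from
$\supp\chi_\sigma$, in one coordinate, by an interval of length $d/5$ on which $Y_j'=1$. By \eqref{offdiag}, the
sums on the right have norm at most $Ce^{Ch-\kappa_0d/5}$. This is at most $\frac12$ when $d\ge C(1+h)$. So
$\cP(D)$ has a right inverse and a left inverse, and the first bound in \eqref{boxest} follows.

Now take $\chi\in C_0^\infty(B_2)$ equal to $1$ where $|x_j|\le L_j-1$ for all $j$, with gradient bounded by an
absolute constant. Put $Z=[\cP(D),\chi]$. For $f\in H^{-1}_{\ov B_1}$ and $g\in H^{-1}(B_2)$,
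\[
 R_Bf=\chi Rf-R_BZRf,\qquad \chi R_Bg=R(\chi g+ZR_Bg).
\]
Taking $g=ZRf$, we obtain
\[
 (R_B-R)f=-R\,(\chi+ZR_B)\,ZRf\quad\text{in }B_1 .
\]
Both $ZRf$ and $(\chi+ZR_B)ZRf$ are supported within distance $1$ of $\pa B_2$. A partition of unity splits the
latter into six pieces, each supported in a half-space $\pm x_j\ge L_j-2$. By \eqref{offdiag}, each of the two
factors $R$ contributes $Ce^{Ch-\kappa d}$. This proves the second bound.
\end{proof}

The next result shows that the restriction on $\theta$ cannot be relaxed.

\begin{theorem}\label{thm:ill}
Let $\theta\ge\theta_*$ and let the profiles $\alpha_j$ be continuous. For every $\om$ and every $B_2$ there are
$U_n\in H^1_0(\Om_2)$ such that
\[
 \|U_n\|_{H^1}=1,\qquad U_n\rightharpoonup0,\qquad \|\cP(D)U_n\|_{H^{-1}}\to0 .
\]
Thus the inf-sup constant of \eqref{pml} is zero, and the operator is not Fredholm.
\end{theorem}
\begin{proof}
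By Lemma \ref{lem:angle}, (E1) or (E2) fails at some $\xi$ with components $r_ie^{\ii\psi_i}$,
$\psi_i\in[0,\theta]$. By continuity there are $x_i^0\in[l_i,\bar l_i]$ with $\theta-\phi_i(x_i^0)=\psi_i$.

If (E1) fails, let $W=e^{\ii r\cdot x}a$ with $0\ne a\in\ker P_0(\xi)$. If (E2) fails for the index $j$, with a
solution $w$, replace $x_j^0$ by $-L_j$ and let $W=e^{\ii r\cdot x}w(x_j)$. In both cases $W$ is annihilated by the
principal part of $\cP(D)$ frozen at $x^0$. Take $\chi\in C_0^\infty(\R^3)$ equal to $1$ near the origin, and put
\[
 U_n(x)=c_n\,\chi\big(\sqrt n\,(x-x^0)\big)\,W\big(n(x-x^0)\big),
\]
where $c_n$ normalizes the $H^1$ norm. For large $n$ we have $U_n\in H^1_0(\Om_2)$, and $\|U_n\|_{L^2}=O(n^{-1})$.
In $\|\cP(D)U_n\|_{H^{-1}}$, the lower order terms contribute $O(n^{-1})$ and the derivatives of the cut-off
contribute $O(n^{-1/2})$. Freezing the continuous coefficients of the weak form contributes $o(1)$.
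\end{proof}

\section{Convergence analysis}

From now on $\om>0$. We first show that the whole-space PML solution is the physical one in $B_1$, whether or not
there are backward waves.

\begin{lemma}[Perfect matching]\label{lem:match}
Let $0<\theta<\theta_*$. The limit \eqref{lap} exists in $H^1_{\rm loc}$. For $f\in H^{-1}_{\ov B_1}$ we have $Gf=Rf$
in $B_1$, and
\begin{equation}\label{laprate}
 \|P(-\ii\na,\om+\ii\ve)^{-1}f-Gf\|_{H^1(B_1)}=O(\ve)\,\|f\|_{H^{-1}} .
\end{equation}
Moreover $GP(-\ii\na,\om)V=V$ for compactly supported $V\in H^1(\R^3)$.
\end{lemma}
\begin{proof}
Fix a small $\ve>0$. For $\tau\in\C$, let $\cP^\tau:H^1(\R^3)\to H^{-1}(\R^3)$ be the PML operator with frequency
$\om+\ii\ve$ and $s_j=e^{\ii\tau\phi_j}$. It is an entire function of $\tau$. It is invertible for $\tau=0$ by
Lemma \ref{lem:energy}, and for $0<\tau\le1$ by Lemma \ref{lem:model} with the angle $\tau\theta$. Hence
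$((\cP^\tau)^{-1}f)|_{B_1}$ is holomorphic on a connected neighbourhood of $[0,1]$.

For imaginary $\tau$ the stretching is a real change of variables that fixes $B_1$. So this holomorphic function
is constant on a segment, and therefore everywhere. Comparing $\tau=0$ with $\tau=1$ gives
\[
 P(-\ii\na,\om+\ii\ve)^{-1}f=R(\om+\ii\ve)f\quad\text{in }B_1,
\]
where we display the dependence of $R$ on the frequency. By Lemma \ref{lem:model}, $R$ exists at $\om$ itself,
and so it is holomorphic near $\om$. This proves \eqref{laprate} and $Gf=Rf$ in $B_1$. The box $B_1$ can be taken
arbitrarily large, so the limit exists in $H^1_{\rm loc}$. Finally, if $V$ is supported in $B_1$, then
$P(-\ii\na,\om)V=\cP(D)V$, which gives the last assertion.
\end{proof}

To restore the obstacle we place sources inside it. Define
\[
 \cV:H^{-1}_{\ov\Om}\to H^1(\Om),\qquad \cV g=(Gg)|_\Om .
\]

\begin{lemma}\label{lem:V}
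The operator $\cV$ is invertible for every $\om>0$.
\end{lemma}
\begin{proof}
The operator $g\mapsto((P_0(-\ii\na)+1)^{-1}g)|_\Om$ is coercive. By interior regularity, its difference from
$\cV$ is bounded into $H^2(\Om)$, and hence compact. So $\cV$ is Fredholm of index zero, and it suffices to prove
that it is injective.

Let $\cV g=0$. Put $U=(u,p)=Gg$ and $U_\ve=(u_\ve,p_\ve)=P(-\ii\na,\om+\ii\ve)^{-1}g$. Integrating \eqref{energy}
with $\phi=0$ and using \eqref{laprate}, we find
\[
 \ve\|U_\ve\|_{L^2(\R^3)}^2+\|\na p_\ve\|_{L^2(\R^3)}^2\le C\|g\|_{H^{-1}}\|U_\ve\|_{H^1(\Om)}=O(\ve).
\]
Thus $U\in L^2(\R^3)$ and $\na p=0$, so $p=0$. It follows that $(A(\xi)-\rho\om^2)\hat u=\hat g_u$, where $\hat g_u$
is entire and $|\hat g_u(\xi)|\le Ce^{C|\xi|}$.

We claim that $u$ has compact support. For a real unit vector $n$, the function
\[
 v_n(r)=(r^2A(n)-\rho\om^2)^{-1}\hat g_u(rn)
\]
is meromorphic in $r\in\C$. Its poles are real, nonzero, and bounded uniformly in $n$. Since $\hat u\in L^2$, for
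almost every $n$ there are no poles at all. For such $n$ we have $|v_n(r)|\le Ce^{C|r|}$, directly for large
$|r|$ and by the maximum principle for the other $r$, with $C$ independent of $n$.

Near $\xi=0$ the function $\hat u$ is holomorphic. Write it as $\sum_iH_i(\xi)$, with $H_i$ a homogeneous
polynomial of degree $i$. Cauchy's inequality for $v_n$ on $|r|=i$ gives $|H_i(n)|\le C(C/i)^i$ for $i\ge1$ and almost
every $n$, hence for every $n$. By polarization, $|H_i(\xi)|\le C(C|\xi|/i)^i$ on $\C^3$, with a larger $C$. The
series therefore defines an entire function of exponential type. It equals $\hat u$ on almost every real line
through the origin. The Paley--Wiener theorem proves the claim.

In the connected set $\R^3\setminus\ov\Om$, the function $u$ solves an elliptic system with constant
coefficients. It is therefore analytic there, and so it vanishes there. It vanishes in $\Om$ by assumption. Thus
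$U=0$ and $g=P(-\ii\na,\om)U=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scat}]
Admissible positive angles exist by Lemma \ref{lem:angle}, so Lemma \ref{lem:match} applies. By definition, the
outgoing solutions of \eqref{model} are exactly the functions
\begin{equation}\label{repr}
 U=G(f+g),\qquad g\in H^{-1}_{\ov\Om},\qquad \cV g=-(Gf)|_\Om .
\end{equation}
Lemma \ref{lem:V} gives existence, uniqueness and boundedness.
\end{proof}

We can now prove the main result. Recall $d$ and $h$ from \eqref{param} and $\kappa_*$ from \eqref{kappa}.

\begin{theorem}[Convergence theorem]\label{thm:main}
Let $\om>0$, $0<\theta<\theta_*$ and $0<\kappa<\kappa_*$. There is a constant $C$, depending only on the medium,
$\om$, $\theta$, $\kappa$, $\Om$ and $B_1$, such that the following holds for every layer with
\[
 d\ge C\big(1+h+\log(1+N)\big).
\]
For each $f\in H^{-1}(\Om_2)$, problem \eqref{pml} has a unique solution, and
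\begin{equation}\label{stab}
 \|\wid U\|_{H^1(\Om_2)}\le C(1+N)\,e^{Ch}\,\|f\|_{H^{-1}(\Om_2)} .
\end{equation}
If $f\in H^{-1}_{\ov B_1}$ and $U$ is the outgoing solution of \eqref{model}, then
\begin{equation}\label{err}
 \|U-\wid U\|_{H^1(\Om_1)}\le C(1+N)^2\,e^{Ch-2\kappa d}\,\|f\|_{H^{-1}} .
\end{equation}
\end{theorem}
\begin{proof}
We first show that
\begin{equation}\label{Vinv}
 \|\cV^{-1}\|\le C(1+N).
\end{equation}
Let $E:H^1(\Om)\to H^1_0(B_1)$ be an extension operator, and let $w\in H^1(\Om)$. Let $W$ be the outgoing solution
of \eqref{model} with source $-P(-\ii\na,\om)Ew$. Put $V=Ew+W$ and $g=P(-\ii\na,\om)V$. Then $g$ is supported in
$\ov\Om$, and $V=Gg$ by Lemma \ref{lem:match}. So $\cV g=w$. Using a cut-off function in $C_0^\infty(B_1)$ that
equals $1$ near $\ov\Om$, we get
\[
 \|g\|_{H^{-1}}\le C\|V\|_{H^1(B_1)}\le C(1+N)\|w\|_{H^1(\Om)} .
\]
This proves \eqref{Vinv}.

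Define $\cV_Bg=(R_Bg)|_\Om$. Theorem \ref{thm:box} and Lemma \ref{lem:match} give
$\|\cV_B-\cV\|\le Ce^{Ch-2\kappa d}$. Under our assumption on $d$, a Neumann series shows that $\cV_B$ is
invertible and $\|\cV_B^{-1}\|\le C(1+N)$.

Extend $f$ to an element of $H^{-1}(B_2)$ with the same norm. A function $\wid U\in H^1_0(\Om_2)$, extended by zero
to $\Om$, solves \eqref{pml} if and only if
\[
 \wid U=R_B(f+g_B),\qquad g_B\in H^{-1}_{\ov\Om},\qquad \cV_Bg_B=-(R_Bf)|_\Om .
\]
This proves existence, uniqueness and \eqref{stab}.

For $f\in H^{-1}_{\ov B_1}$, use $f$ itself as the extension, and let $g$ be as in \eqref{repr}. Then
$\|f+g\|_{H^{-1}}\le C(1+N)e^{Ch}\|f\|_{H^{-1}}$. Since $G(f+g)$ vanishes in $\Om$,
\begin{align*}
 \cV_B(g_B-g)&=\big((G-R_B)(f+g)\big)\big|_\Om,\\
 U-\wid U&=(G-R_B)(f+g)-R_B(g_B-g).
\end{align*}
Now \eqref{err} follows from \eqref{boxest} and the bound on $\cV_B^{-1}$.
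\end{proof}

\begin{remark}[Strong absorption]
The numbers $\nu,M,\delta,\kappa_0$ were chosen by compactness and can be kept fixed as $\theta$ varies slightly.
So $C$ is locally bounded in $\theta$. Let $\zeta>0$ with $\arg z<\theta_*$, and let $d_0$ be the thickness of the
plateau in the original variables. As $\alpha_0$ increases, $\theta$ tends to $\arg z$, the number $h$ stays
bounded, and $d\ge\alpha_0d_0$. Hence the method also converges exponentially as $\alpha_0\to\infty$ in a layer of
fixed thickness.
\end{remark}

\begin{remark}[The isotropic rate]
In an isotropic medium $\det P(\xi,\om)$ vanishes exactly when $\xi\cdot\xi=\lambda_l^2$, where
$\lambda_1,\lambda_2,\lambda_3$ are the three wave numbers, taken in the first quadrant. For the square root in
the upper half-plane, $\Ip\sqrt{\lambda_l^2e^{2\ii\theta}-r}$ is nondecreasing in $r\ge0$. Therefore
$\kappa_*=\min_l\Ip(\lambda_le^{\ii\theta})$, and
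\[
 2\kappa_*d=2d_0\min_l\Ip\big(\lambda_l(1+z\alpha_0)\big).
\]
This is the attenuation of the least damped plane wave that crosses the plateau and returns at normal incidence.
\end{remark}

For purely elastic waves, the explicit dependence on $h$ yields estimates that are uniform in the frequency. Put
$\|U\|_{H^1_\om}^2=\|\na U\|_{L^2}^2+\om^2\|U\|_{L^2}^2$, and let $H^{-1}_\om$ carry the dual norm. Let $N(\om)$ be
the number $N$ computed in these norms, and let $\kappa_1$ be the value of $\kappa_*$ at $\om=1$.

\begin{theorem}[High frequency]\label{thm:hf}
Consider the purely elastic problem. Let $0<\theta<\theta_*$ and $0<\kappa<\kappa_1$. There is a constant $C$,
independent of $\om\ge1$ and of the layer, with the following property. If
$\om d\ge C\big(1+\om h+\log(1+N(\om))\big)$, then \eqref{pml} is uniquely solvable, and for
$f\in H^{-1}_{\ov B_1}$,
\[
 \|U-\wid U\|_{H^1_\om(\Om_1)}\le C(1+N(\om))^2\,e^{-\om(2\kappa d-Ch)}\,\|f\|_{H^{-1}_\om}.
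\]
In particular, given $a\ge0$, there is $C'$ such that every layer with $d\ge C'(1+h)$ has error at most
$C'e^{-\kappa\om d}\|f\|_{H^{-1}_\om}$ at all frequencies $\om\ge1$ for which $N(\om)\le e^{a\om}$.
\end{theorem}
\begin{proof}
The substitution $x\mapsto\om x$ turns the problem into one with frequency $1$. It preserves $\theta$, replaces
$d$ and $h$ by $\om d$ and $\om h$, and turns the weighted norms into the standard ones, up to factors that cancel
in the estimates. The constants of Section 4 do not depend on the boxes.

In the proof of Theorem \ref{thm:main}, the sets $\Om$ and $B_1$ enter the constants only through $E$ and one
cut-off function. Choose $E$ to be bounded in both $L^2$ and $H^1$, for instance Stein's extension operator
multiplied by a cut-off. Then $E$ and multiplication by the cut-off are bounded in the $H^1_\om$ norms, uniformly
for $\om\ge1$. So Theorem \ref{thm:main} applies to the dilated problem with a constant independent of $\om$. For
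the last statement, take $C'$ so large that the condition on $d$ holds and $\kappa d\ge Ch+2a$.
\end{proof}

Unlike the scalar result of \cite{AGS}, this theorem requires a thickness that is large compared with $h$. The
factor $e^{C\om h}$ is the room that our estimates leave for the growth of backward waves.

\begin{remark}[Unequal plateaus]\label{rem:unequal}
The common plateau angle cannot simply be dropped. In the purely elastic problem, let $\Lambda(\xi)^2$, with
$\Lambda>0$, be an eigenvalue of $A(\xi)/\rho$ that is simple at $\xi^0\in\R^3$. Suppose that
$\xi_1^0\pa_1\Lambda(\xi^0)<0$, so that there is a backward wave. The function $\Lambda$ is holomorphic near $\xi^0$.
By Euler's identity $\xi\cdot\na\Lambda=\Lambda$,
\[
 \ve^{-1}\Ip\Lambda\big(e^{-\ii a\ve}\xi_1^0,e^{-\ii\ve}\xi_2^0,e^{-\ii\ve}\xi_3^0\big)
 =-\Lambda(\xi^0)-(a-1)\,\xi_1^0\pa_1\Lambda(\xi^0)+O(\ve).
\]
The leading term changes sign at some $a_1>1$. So for every small $\ve$ there is $a$ near $a_1$ for which this value of
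$\Lambda$ is real and positive. By homogeneity, at every frequency the layer with plateau angles $(a\ve,\ve,\ve)$
then admits an undamped plane wave in its corner regions. Cutting this wave off to a corner cube of side $d$
shows that the inf-sup constant is $O(1/d)$. Thus \eqref{stab} fails, although the angles are arbitrarily small.
\end{remark}

\section{Conclusion}

For profiles that level off at a common value, ellipticity is the only condition that the time-harmonic uniaxial
PML has to satisfy. Below the critical angle, the Dirichlet-truncated problem is uniformly stable for thick layers
and converges exponentially, in every anisotropic elastic or thermoelastic medium and at every frequency. At or
above that angle it is ill-posed for continuous profiles.

Several questions remain open. We have not determined the smallest thickness for which Theorem \ref{thm:hf} holds,
and that theorem does not cover the coupled thermoelastic system, which is not invariant under dilation. Our proof
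also says nothing about profiles that keep increasing up to the outer boundary, or about the time-dependent
problem, where the instability of \cite{BFJ} persists.

\end{document}
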